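\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Finite radicals and verbal closedness]{Finite radicals of acylindrically hyperbolic groups and verbal closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $H$ is {\it strongly verbally closed} if it is algebraically closed in every overgroup in which it is verbally closed. For finitely presented $H$ this means that $H$ is a retract of every finitely presented overgroup in which it is verbally closed. Bogopolski proved that an acylindrically hyperbolic group $H$ has this property if its maximal finite normal subgroup $K$ is trivial. We treat the case of nontrivial $K$.

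{\bf Main Theorem:} Suppose that $K$ is nilpotent. Then $H$ is strongly verbally closed if and only if $K$ is abelian, the centralizers of the normal subgroups of $H$ contained in $K$ split over their centres with complements normal in $H$, and some element of $H$ detects all non-central indecomposable summands of the $H$-module $K$.

For arbitrary $K$ and finitely generated $H$, we prove that $H$ is strongly verbally closed if and only if $K$ embeds into a finite quotient of $H$ and an explicit finite group $H^{*}$ is strongly verbally closed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A subgroup $H$ of a group $G$ is algebraically closed if passing from $H$ to $G$ does not make any new finite system of equations over $H$ solvable. Myasnikov and Roman'kov~\cite{MR} considered the weaker notion of verbal closedness, which involves only single equations $w(x_1,\dots,x_n)=h$. They proved that the two notions agree for subgroups of free groups of finite rank. Klyachko and Mazhuga~\cite{KM} showed that for free $H$ the overgroup $G$ may be arbitrary, and Mazhuga~\cite{Maz} called the groups $H$ with this property strongly verbally closed.

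Among groups of negative curvature, the most general result is due to Bogopolski~\cite{B1,B2}: an acylindrically hyperbolic group is strongly verbally closed provided that it has no nontrivial finite normal subgroups. This hypothesis cannot simply be dropped, see~\cite[Remark 13.2]{B1}. For groups with finite normal subgroups, necessary conditions were found by Denissov~\cite{Den} and by Denissov and Klyachko~\cite{DK}, following the work of Klyachko, Miroshnichenko and Olshanskii~\cite{KMO} on finite groups. We know of no earlier criterion.

In this paper we replace Bogopolski's hypothesis by necessary and sufficient conditions. If the maximal finite normal subgroup $K$ is nilpotent, the conditions are explicit (Theorem~\ref{main}). For arbitrary $K$ and finitely generated $H$, the question is equivalent to the same question about one finite group (Theorem~\ref{reduction}). We do not classify the strongly verbally closed finite groups. That problem remains open, and by Proposition~\ref{product} it is contained in the problem for acylindrically hyperbolic groups.

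All the geometry we need comes from~\cite{B1}. We use it to place a test word in a prescribed coset of a finite index subgroup. The remaining arguments concern finite modules and varieties of groups.

\section{Main results}

\subsection{Verbal closedness, retracts, and the finite radical}

\begin{defn}[see \cite{MR,Maz}]
A subgroup $H$ of a group $G$ is {\it algebraically closed} in $G$ if every finite system of equations with constants from $H$ that is solvable in $G$ is solvable in $H$. It is {\it verbally closed} in $G$ if this holds for every single equation $w(x_1,\dots,x_n)=h$, where $h\in H$ and $w$ is a word without constants. A group is {\it strongly verbally closed} if it is algebraically closed in every overgroup in which it is verbally closed.
\end{defn}

\begin{rmk}\label{retracts}
Let $H$ be strongly verbally closed, and let $H$ be verbally closed in $G$. By~\cite[Proposition 2.2]{MR}, $H$ is a retract of $G$ if $H$ is finitely generated and $G$ is finitely presented, or if $H$ is equationally noetherian and $G$ is finitely generated over $H$. These are the settings of~\cite[Theorems 2.2 and 2.4]{B1}.

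Conversely, let $H$ be finitely presented and verbally closed in $G$, and let $S$ be a finite system solvable in $G$ but not in $H$. Adjoin to $H$ the variables of $S$ as generators and $S$ as relations. The resulting finitely presented group maps to $G$ identically on $H$. So it contains $H$ as a verbally closed subgroup, and it does not retract onto $H$. Thus the criteria below say exactly for which finitely presented $H$ the conclusion of the main theorem of~\cite{B1} holds.
\end{rmk}

An acylindrically hyperbolic group $H$ has a unique maximal finite normal subgroup $K$, its {\it finite radical} \cite[Theorem 2.24]{DOG}.

\begin{defn}
The group $H$ has {\it split centralizers} if for every abelian subgroup $A\leqslant K$ normal in $H$ we have $C_H(A)=Z(C_H(A))\times D$ for some subgroup $D$ normal in $H$.
\end{defn}

If $K$ is abelian, we write it additively and regard it as an $H$-module with the action $x\cdot k=xkx^{-1}$. A {\it summand} is a nonzero direct summand of this module. A {\it crossed homomorphism} $c:H\to U$ to a submodule $U$ is a map satisfying $c(xy)=c(x)+x\cdot c(y)$; its restriction to $K$ is a module homomorphism. A {\it character} of $U$ is a homomorphism $U\to\mathbb{R}/\Z$.

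\begin{defn}\label{detect}
An element $h\in H$ {\it detects} an indecomposable summand $U$ of $K$ if there are a character $f$ of $U$ and an element $u\in U$ such that
\begin{enumerate}
\item[(D1)] $\ker f$ contains no nonzero submodule of $U$;
\item[(D2)] $f(u)\neq0$, and $f(\nu(u))=0$ for every non-invertible $\nu\in\End_H(U)$;
\item[(D3)] $f(c(h))=f(c(u))$ for every crossed homomorphism $c:H\to U$.
\end{enumerate}
\end{defn}

\begin{thm}\label{main}
Let $H$ be an acylindrically hyperbolic group whose finite radical $K$ is nilpotent. Then $H$ is strongly verbally closed if and only if the following hold.
\begin{enumerate}
\item[(1)] $K$ is abelian.
\item[(2)] $H$ has split centralizers.
\item[(3)] Some element of $H$ detects every indecomposable summand of $K$ that is not central in $H$.
\end{enumerate}
\end{thm}

For $K=1$ this is \cite[Theorem C]{B2}. If $H$ is finitely generated, there are only finitely many crossed homomorphisms $H\to K$, so (3) is a finite condition. In many cases it is automatic or easy to decide.

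\begin{cor}\label{cyclic}
Let $H$ be acylindrically hyperbolic with finite radical $K$.
\begin{enumerate}
\item[(a)] If $K$ is central, then $H$ is strongly verbally closed if and only if $K$ is a direct factor of $H$.
\item[(b)] If $K$ is cyclic or an abelian minimal normal subgroup, then $H$ is strongly verbally closed if and only if it has split centralizers.
\item[(c)] If $H=K\rtimes Q$ and $K$ is a semisimple module, then $H$ is strongly verbally closed if and only if every simple module $M$ with nontrivial action occurs in $K$ with multiplicity at most $\dim_{\End_H(M)}M$.
\end{enumerate}
\end{cor}

For example, let both generators of the free group $F_2$ act on $(\Z/3)^m$ by inversion. The virtually free group $(\Z/3)^m\rtimes F_2$ is strongly verbally closed for $m=1$, but not for $m\geqslant 2$.

\subsection{Arbitrary finite radicals}\label{star}

Let $H$ be a finitely generated acylindrically hyperbolic group with finite radical $K$. Suppose that $K$ embeds into a finite quotient $H/D$. Let $V(\cdot)$ denote the verbal subgroup defined by the laws of $H/D$, and put $V^2(H)=V(V(H))$. The group $\widetilde E=H/V^2(H)$ is finite and contains $K$. Fix a prime $p\geqslant5$ not dividing $|H/D|$, and form the regular wreath products
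$$
\Delta=A_p\wr(\widetilde E/K),\qquad Q^{*}=A_n\wr\Delta,\quad\text{where } n=p|\Delta|.
$$
Let $H^{*}$ be the fibre product of $Q^{*}$ and $\widetilde E$ over $\widetilde E/K$.

\begin{thm}\label{reduction}
A finitely generated acylindrically hyperbolic group $H$ is strongly verbally closed if and only if its finite radical embeds into a finite quotient of $H$ and the finite group $H^{*}$ is strongly verbally closed. The choices of $D$ and $p$ do not matter.
\end{thm}

The next statement shows that the problem for finite groups cannot be avoided.

\begin{prop}\label{product}
Let $Q$ be an acylindrically hyperbolic group with trivial finite radical and $K$ a finite group. Then $Q\times K$ is strongly verbally closed if and only if $K$ is.
\end{prop}

The following statement is an analogue of~\cite[Theorem 1]{KMO} on finite groups with nonabelian monolith.

\begin{prop}\label{monolith}
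Let $H$ be acylindrically hyperbolic. If its finite radical contains exactly one minimal normal subgroup of $H$, and this subgroup is nonabelian, then $H$ is strongly verbally closed.
\end{prop}

\subsection{Solving systems modulo the finite radical}

All these results rest on the following theorem, which has no hypothesis on $K$ or $G$.

\begin{thm}\label{approx}
Let $H$ be an acylindrically hyperbolic group with finite radical $K$, and let $H$ be verbally closed in $G$. Suppose that a system
$$
w_i(x_1,\dots,x_n)=h_i\qquad(i=0,\dots,m;\ h_i\in H)
$$
is solvable in $G$. Then there is a tuple $y$ in $H$ such that $w_0(y)=h_0$ and $w_i(y)\in h_iK$ for $i=1,\dots,m$.
\end{thm}

\section{Acylindrically hyperbolic groups}

\subsection{General notation}
Throughout, $F$ is a free group of finite rank. If we replace constants by new variables, every finite system over $H$ takes the form in Theorem~\ref{approx}. We encode such a system, together with a solution in $G$, by a homomorphism $\varphi:F\to G$ and a finite set $\Sigma\subseteq\varphi^{-1}(H)$. A solution in $H$ is then a homomorphism $F\to H$ that agrees with $\varphi$ on $\Sigma$. By adding variables we may assume that $\varphi(F)$ contains any given finitely generated subgroup of $H$.

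If $H$ is acylindrically hyperbolic with finite radical $K$, then $Q=H/K$ is acylindrically hyperbolic with trivial finite radical \cite[Lemma 5.10]{Hull}. In Sections~3--6 the letters $H,K,Q$ have this meaning, and a bar denotes the image in $Q$.

\subsection{Special elements and test words}
We recall the terminology of~\cite{B1}; see~\cite{Osin} for the basic definitions. Let $Y$ be a generating set of $Q$ whose Cayley graph is hyperbolic, with non-elementary acylindrical action of $Q$. A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$, which contains the centralizers of all nontrivial powers of $g$. The element $g$ is {\it special} with respect to $Y$ if it is loxodromic and $E(g)=\langle g\rangle$. Elements are {\it jointly special} if they are special with respect to the same $Y$. Two elements are {\it commensurable} if they have conjugate nonzero powers.

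We use four results of~\cite{B1}. Their numbers refer to the preprint version, as in~\cite{B2}.

\begin{prop}[{\cite[Lemma 10.5, Proposition 10.7]{B1}}]\label{gens}
Every finite subset of $Q$ lies in a subgroup generated by $k$ pairwise non-commensurable jointly special elements, where $k$ can be taken arbitrarily large.
\end{prop}

\begin{prop}[{\cite[Proposition 12.4]{B1}}]\label{test}
Let $a_1,\dots,a_k\in Q$, $k\geqslant3$, be pairwise non-commensurable and jointly special. There is a word $W_k$ in $2k-2$ variables with the following properties, where $a=W_k(a_1,\dots,a_k,1,\dots,1)$. The elements $a,a_1,\dots,a_k$ are pairwise non-commensurable and jointly special. Every solution of $W_k=a$ in $Q$ is conjugate to $(a_1,\dots,a_k,1,\dots,1)$ by a power of $a$.
\end{prop}

\begin{prop}[{\cite[Propositions 7.1 and 9.1, Corollary 10.2]{B1}}]\label{eq}
Let $a,b\in Q$ be non-commensurable and jointly special. There are a generating set $Y\supseteq\langle a\rangle\cup\langle b\rangle$ with hyperbolic acylindrical Cayley graph and a number $N$ such that the following holds for all $n,m>N$. The element $a^nb^m$ has infinite order, and every solution $(c,d)$ of $x^ny^m=a^nb^m$ satisfies one of these conditions (with respect to $Y$):
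\begin{enumerate}
\item[(i)] $c$ and $d$ are loxodromic and $E(c)=E(d)$;
\item[(ii)] $c$ is loxodromic, $d$ is elliptic and $d^m\in E(c)$;
\item[(iii)] $d$ is loxodromic, $c$ is elliptic and $c^n\in E(d)$;
\item[(iv)] $|n-m|\leqslant N$;
\item[(v)] $(c,d)$ is conjugate to $(a,b)$ by a power of $a^nb^m$.
\end{enumerate}
\end{prop}

The hyperbolicity and acylindricity are part of the choice of $Y$ in the proof of~\cite[Proposition 7.1]{B1}.

\begin{prop}[{\cite[Lemmas 6.3, 10.3 and 10.4]{B1}}]\label{cosets}
Let $a\in Q$ be special. There is a generating set $Y$ with respect to which $a$ is special and the following hold.
\begin{enumerate}
\item[(a)] If $x\notin\langle a\rangle$ and $I\subseteq\Z$ is infinite, then for some $i\in I$ the element $xa^i$ is loxodromic and non-commensurable with $a$.
\item[(b)] If $b$ is loxodromic and non-commensurable with $a$, then $E(b^na^m)=\langle b^na^m\rangle$ for all sufficiently large $n$ and $m$.
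\end{enumerate}
\end{prop}

Here $\langle a\rangle$ is hyperbolically embedded by~\cite[Theorem 6.8]{DOG}, and $Y$ is given by~\cite[Lemma 6.3]{B1}. In (a), the element $xa^i$ given by~\cite[Lemma 10.3]{B1} is even loxodromic with respect to $Y\cup\langle a\rangle$, which is why it is non-commensurable with $a$.

\begin{rmk}\label{centre}
Two non-commensurable special elements $a,b\in Q$ satisfy $C_Q(a^k)=\langle a\rangle$ and $C_Q(b^k)=\langle b\rangle$ for $k\ne0$, and $\langle a\rangle\cap\langle b\rangle=1$. Hence finite index subgroups of $Q$ have trivial centralizers, and the centre of a finite index subgroup of $H$ lies in $K$.
\end{rmk}

\section{Test words in cosets and the proof of Theorem~\ref{approx}}

In~\cite[Corollary 9.5]{B1} the exponents in $x^ny^m=a^nb^m$ are multiples of a number that depends on $a$ and $b$. We need to prescribe them modulo a given number. For comparison, test elements of free groups are dense in the profinite topology by a theorem of Snopce and Tanushevski~\cite[Theorem 7.5]{ST}.

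\begin{lem}\label{perfect}
Let $a,b\in Q$ be non-commensurable and jointly special. There is $N$ such that for distinct positive $n,m$ with $\gcd(n,m)>N$, every solution of $x^ny^m=a^nb^m$ is conjugate to $(a,b)$ by a power of $a^nb^m$.
\end{lem}

\begin{proof}
Take $Y$ and $N$ from Proposition~\ref{eq}, and let $\|\cdot\|$ be the stable norm with respect to $Y$. By~\cite[Lemma 2.2]{Bow}, the stable norms of loxodromic elements are bounded below by some $\tau>0$. Enlarge $N$ so that $N\tau>2$. The element $z=a^nb^m$ has infinite order and $\|z\|\leqslant|z|_Y\leqslant2$.

Case (iv) is impossible, since $|n-m|\geqslant\gcd(n,m)$. In cases (i)--(iii), $c^n$ and $d^m$ lie in $E(g)$ for a loxodromic $g\in\{c,d\}$. The group $E(g)$ has a subgroup $E^+$ of index at most $2$ that contains all elements of infinite order and admits an epimorphism $\nu:E^+\to\Z$ with finite kernel. For $x\in E^+$ we have $\|x\|\geqslant\tau|\nu(x)|$.

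Since $z$ and one of $c^n,d^m$ have infinite order, all three lie in $E^+$. If $c$ is loxodromic, then $c\in E^+$ and $n$ divides $\nu(c^n)$. If $c$ is elliptic, then $\nu(c^n)=0$. The same applies to $d^m$. So $\nu(z)$ is a nonzero multiple of $\gcd(n,m)$, and $\|z\|>2$. This contradiction leaves only case (v).
\end{proof}

\begin{lem}\label{special}
Let $a\in Q$ be special, $x\notin\langle a\rangle$, and $e\in\mathbb{N}$. There are $i,j,n\in\mathbb{N}$ with $n\equiv1\pmod e$ such that $a$ and $(xa^{ei})^na^{ej}$ are non-commensurable and jointly special.
\end{lem}

\begin{proof}
By Proposition~\ref{cosets}(a), some $b=xa^{ei}$ is loxodromic and non-commensurable with $a$. Fix a large $n\equiv1\pmod e$. Then $b^n\notin\langle a\rangle$. Apply (a) to $b^n$ and the set of large multiples of $e$, and then apply (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $\varphi:F\to G$ be the given solution, so that $\varphi(w_i)=h_i$. Put $e=|K|\cdot|\Aut K|$.

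{\bf Step 1.} By Proposition~\ref{gens}, there are pairwise non-commensurable jointly special $a_1,\dots,a_k$, with $k\geqslant m+3$, and words $v_i$ such that $\overline{h_i}=v_i(a_1,\dots,a_k)$. Add to $F$ new variables $u_1,\dots,u_k$, and let $\varphi(u_j)\in H$ be a lift of $a_j$. Put
$$
L=\langle w_0,\dots,w_m,u_1,\dots,u_k\rangle,\qquad r_i=w_i\,v_i(u_1,\dots,u_k)^{-1},
$$
$$
W=W_k(u_1,\dots,u_k,r_0,\dots,r_m,1,\dots,1)\in L.
$$
Then $\varphi(L)\leqslant H$, and $a=\overline\varphi(W)$ is the element from Proposition~\ref{test}. By that proposition:
\begin{enumerate}
\item[$(*)$] if $\rho:F\to Q$ is a homomorphism with $\rho(W)=a$, then $\rho|_L$ is conjugate to $\overline\varphi|_L$ by a power of $a$.
\end{enumerate}

{\bf Step 2.} Since $a_1^e\notin\langle a\rangle$, we can choose $w\in\{w_0,w_0u_1^e\}$ with $\overline\varphi(w)\notin\langle a\rangle$. By Lemma~\ref{special} there is $v=(wW^{ei})^nW^{ej}$, with $n\equiv1\pmod e$, such that $a$ and $b=\overline\varphi(v)$ are non-commensurable and jointly special. Take $N$ from Lemma~\ref{perfect} and a prime $\ell>\max\{N,e\}$. Put $s=\ell e$, choose a multiple $t>s$ of $\ell$ with $t\equiv1\pmod e$, and set
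$$z=W^sv^t\in L.$$
Note that $z$ and $w_0$ have the same image in every quotient of $L$ of exponent dividing $e$.

{\bf Step 3.} By verbal closedness there is $\psi:F\to H$ with $\psi(z)=\varphi(z)$. By Lemma~\ref{perfect}, after conjugating $\psi$ by a power of $\varphi(z)$ we have $\overline\psi(W)=a$ and $\overline\psi(v)=b$. By $(*)$, $\overline\psi|_L$ is conjugate to $\overline\varphi|_L$ by some $a^\alpha$. Then $a^\alpha$ commutes with $b$, so $\alpha=0$. Thus $\psi$ and $\varphi$ agree on $L$ modulo $K$.

The map that sends $l\in L$ to the pair formed by $\psi(l)\varphi(l)^{-1}$ and conjugation by $\varphi(l)$ is a homomorphism $L\to K\rtimes\Aut K$. The target has order $e$, so $z$ and $w_0$ have the same image. Hence $\psi(w_0)\varphi(w_0)^{-1}=\psi(z)\varphi(z)^{-1}=1$.
\end{proof}

\section{Retractions and centralizers}

\begin{lem}\label{retraction}
Let $H$ be algebraically closed in $G$, and let $T$ be a finite set. Let $p=(p_t):G\to Q^T$ be a homomorphism with finite kernel and with image of finite index, such that each $p_t$ extends the natural map $H\to Q$. Then there are $t\in T$ and a retraction $r:G\to H$ with $\overline r=p_t$.
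\end{lem}

\begin{proof}
Every finite part of the multiplication table of $G$ is a system of equations over $H$, and so it has a solution in $H$. These solutions give a homomorphism $r$ from $G$ to an ultrapower $H^{\omega}$ that is the identity on $H$. As $K$ is finite, $H^\omega/K=Q^\omega$. It suffices to prove that $\overline r:G\to Q^\omega$ equals some $p_t$, since then $r(G)\subseteq H$.

Let $a,b$ be as in Remark~\ref{centre}, and let $A,B$ be their centralizers in $Q^\omega$. By \L o\'s's theorem, $A$ and $B$ are torsion-free, $A\cap B=1$, and every nontrivial element of $A$ (of $B$) has centralizer $A$ (respectively $B$).

The finite group $\overline r(\ker p)$ is normalized by $a$. It is therefore centralized by a nontrivial power of $a$, lies in $A$, and is trivial. So $\overline r=s\circ p$ for a homomorphism $s:p(G)\to Q^\omega$ that sends each diagonal element $(q,\dots,q)$ to $q$.

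Choose a normal subgroup $C$ of finite index $e$ in $Q$ with $C^T\leqslant p(G)$. Write $c_t$ for the tuple with $c$ in position $t$ and $1$ elsewhere, and $C_t=\{c_t\mid c\in C\}$. The elements $s((a^e)_t)$ commute with $a^e$ and have product $a^e$. Hence one of them, with index $t$ say, is a nontrivial element of $A$. It follows that $s(C_j)\leqslant A$ for all $j\ne t$. Likewise, $1\neq s((b^e)_{t'})\in B$ for some $t'$, and $s(C_j)\leqslant B$ for $j\neq t'$. Since $A\cap B=1$, we get $t=t'$ and $s(C_j)=1$ for $j\ne t$. So $s(c_t)=c$ for all $c\in C$.

Conjugating $c_t$ by $p(g)$, we see that $\overline r(g)$ and $p_t(g)$ act in the same way on $a^e$ and $b^e$. Hence they are equal.
\end{proof}

For finite groups the next statement is the centre theorem of~\cite{KMO}, and our proof follows the construction given there (see also~\cite{DK}). Denissov~\cite{Den} proved the analogous statement with $C_K(A)$ in place of $C_H(A)$, which is vacuous when $K$ is abelian.

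\begin{prop}\label{split}
A strongly verbally closed acylindrically hyperbolic group has split centralizers.
\end{prop}

\begin{proof}
Let $A\leqslant K$ be abelian and normal in $H$. Put $C=C_H(A)$ and $Z=Z(C)$; by Remark~\ref{centre}, $Z\leqslant K$. It suffices to find an $H$-equivariant retraction $C\to Z$.

Put $\varkappa=2^{|K|}$ and fix $d>\varkappa|Z|$. Let $T$ be the set of subsets of $\{1,\dots,d\}$ whose complement has fewer than $|Z|$ elements. Define
$$
P=\{(h_t)\in H^T\mid\text{all cosets }h_tC\text{ coincide}\},
$$
$$
R=\Bigl\{\Bigl(\prod_{i\in t}z_i\Bigr)_{t\in T}\ \Big|\ z_1,\dots,z_d\in Z\Bigr\}.
$$
The group $P$ acts on $Z^T$ diagonally, so $R$ is normal in $P$.

Every element of $R$ has a trivial coordinate. Indeed, any sequence of $|Z|$ elements of $Z$ has a nonempty subsequence with product $1$. We remove such subsequences from $z_1,\dots,z_d$ until fewer than $|Z|$ terms remain; the removed indices form the required $t$. Consequently the diagonal copy of $H$ embeds into $G=P/R$. It is verbally closed there: lift a solution of $w=h$ to $P$ and take a coordinate at which the error, an element of $R$, is trivial.

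Lemma~\ref{retraction} gives a retraction $r:G\to H$ with $\overline r$ induced by a coordinate $t_0$. For $c\in C$ put $f_t(c)=r(c_tR)$, where $c_t$ has $c$ in position $t$ and $1$ elsewhere. The $f_t$ are $H$-equivariant homomorphisms with pairwise commuting images, and $\prod_tf_t(c)=c$. Their images centralize $A$, so they lie in $C$. For $t\ne t_0$ they lie in $K$.

Let $J$ be the set of $t$ for which $f_t(C)$ is nonabelian. These subgroups commute and so are distinct; hence $|J|\leqslant\varkappa$. By the choice of $d$, some $i$ belongs to all $t\in J$. For $t\notin J$ the group $f_t(C)$ commutes with every $f_j(C)$, so it lies in $Z$. Thus $f=\prod_{t\not\ni i}f_t$ is an equivariant homomorphism $C\to Z$. For $z\in Z$ we have $\prod_{t\ni i}z_t\in R$, and therefore $f(z)=z$.
\end{proof}

\begin{cor}\label{abelian}
If $H$ has split centralizers, then $K$ embeds into a finite quotient of $H$. If in addition $K$ is nilpotent, then $K$ is abelian.
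\end{cor}

\begin{proof}
Put $A=Z(K)$ and $C=C_H(A)\geqslant K$. By Remark~\ref{centre}, $Z(C)=A$, so $C=A\times D$ with $D$ normal in $H$. The normal subgroup $D\cap C_H(K)$ has finite index and meets $K$ trivially. Also $K=A\times(K\cap D)$, so $K\cap D$ has trivial centre. If $K$ is nilpotent, then $K\cap D=1$.
\end{proof}

\begin{rmk}
In particular, the centre of a strongly verbally closed acylindrically hyperbolic group is a direct factor. This is stronger than the purity of the centre studied in~\cite{DK}. For instance, the nonsplit central extension of a closed orientable hyperbolic surface group by $\Z/2$ has pure centre, but it is not strongly verbally closed.
\end{rmk}

\section{Verbal closedness for groups with nilpotent finite radical}

In this section we prove Theorem~\ref{main}. By Proposition~\ref{split} and Corollary~\ref{abelian}, conditions (1) and (2) are necessary. We assume them from now on, and show that $H$ is strongly verbally closed if and only if (3) holds.

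We use two standard facts. First, the non-invertible endomorphisms of a finite indecomposable module form an ideal (Fitting's lemma). Second, a group of characters of a finite abelian group contains every character that vanishes on its common kernel. We write $Z^1(F,U)$ for the group of crossed homomorphisms $F\to U$.

\begin{lem}\label{summand}
Let $U$ be an indecomposable summand of $K$. Then $C_H(M)=C_H(U)$ for every nonzero submodule $M\leqslant U$, and there is an $H$-equivariant retraction $\pi_U:C_H(U)\to U$.
\end{lem}

\begin{proof}
Put $C=C_H(M)\geqslant K$. By Remark~\ref{centre}, $Z(C)$ is the submodule $K^C$ of fixed points. Compose an equivariant retraction $C\to K^C$ with a module projection $K\to U$. This gives an equivariant retraction of $C$ onto $U^C\ne0$. So $U^C$ is a summand of $U$, and $U^C=U$.
\end{proof}

\subsection{Necessity of condition (3)}
Let $T$ be the set of non-central indecomposable summands of $K$. For $U\in T$ let $G_U$ be the fibre product over $Q$ of the groups $H/M$, where $M$ runs over the nonzero submodules of $U$. There is a diagonal homomorphism $H\to G_U$.

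\begin{lem}\label{undetected}
Suppose that $h\in H$ does not detect $U$. If an equation $w=h$ is solvable in $G_U$, then it is solvable in $H$.
\end{lem}

\begin{proof}
Project a solution to $Q$ and lift it to a homomorphism $\psi:F\to H$. Then $k=h\psi(w)^{-1}\in K$. Let $F$ act on $H$-modules through $\psi$, and for a module $X$ put
$$J(X)=\{c(w)\mid c\in Z^1(F,X)\}.$$
This is a subgroup of $X$. Module homomorphisms $X\to X'$ send $J(X)$ into $J(X')$, and epimorphisms send it onto $J(X')$ because $F$ is free. The lifts of $\overline\psi$ to $H$ are the maps $x\mapsto c(x)\psi(x)$ with $c\in Z^1(F,K)$. So it suffices to prove that $k\in J(K)$.

The solution in $G_U$ shows that $k\in J(K)+M$ for every nonzero submodule $M\leqslant U$. Write $K=U\oplus K'$ and $k=u+k'$. Then $k'\in J(K')$, and $u\in J(U)+M$ for all such $M$.

Suppose that $u\notin J(U)$. Choose a character $f$ of $U$ with $f(J(U))=0$ and $f(u)\ne0$. Then (D1) holds. If $\nu\in\End_H(U)$ is not invertible, then $u\in J(U)+\ker\nu$, so $\nu(u)\in J(U)$. This gives (D2). For a crossed homomorphism $c:H\to U$ we have
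$$c(h)=c(u)+c(k')+c(\psi(w)),$$
and the last two terms lie in $J(U)$. This gives (D3). So $h$ detects $U$, a contradiction.
\end{proof}

Suppose that (3) fails, and put $G=\prod_{U\in T}G_U$. By Lemma~\ref{undetected}, the diagonal map $H\to G$ is injective (take the empty word) and its image is verbally closed. Assume that $H$ is algebraically closed in $G$. By Lemma~\ref{retraction}, there is a retraction $r:G\to H$ such that $\overline r$ is the projection $G\to G_U\to Q$ for some $U$.

For $U'\ne U$ the group $r(G_{U'})$ lies in $K$ and commutes with $r(G_U)$. Since $r(G_U)K=H$, it is central in $H$. Let $\pi:K\to U$ be a module projection. By Lemma~\ref{summand}, $U$ has no nonzero fixed points, so $\pi(r(G_{U'}))=0$. Hence the identity $\pi r|_U$ of $U$ is the sum of the module endomorphisms
$$
U\longrightarrow K/M\stackrel{r}{\longrightarrow}K\stackrel{\pi}{\longrightarrow}U,\qquad 0\ne M\leqslant U,
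$$
where $K/M$ is viewed as a subgroup of $G_U$. None of them is invertible, contrary to Fitting's lemma. Thus $H$ is not strongly verbally closed.

\subsection{Sufficiency of condition (3)}
Let $h$ be the element from (3), and let $H$ be verbally closed in $G$. Suppose that a system $(\varphi,\Sigma)$ has no solution in $H$. We shall construct an equation that contradicts Theorem~\ref{approx}.

Put $\Omega=K\cup\{h\}\cup\varphi(\Sigma)$. Choose a finitely generated subgroup $H_0\supseteq\Omega$ of $H$ such that $H_0C_H(K)=H$ and
\begin{enumerate}
\item[$(**)$] for every submodule $U\leqslant K$, every crossed homomorphism $H_0\to U$ agrees on $\Omega$ with a crossed homomorphism $H\to U$.
\end{enumerate}
This is possible because there are finitely many maps $\Omega\to U$. By compactness of $U^H$, a map that has no extension to a crossed homomorphism on $H$ has none on some finitely generated subgroup.

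We may assume that $H_0\leqslant\varphi(F)$. Put $L=\varphi^{-1}(H_0)$ and $N=\ker\varphi$, and fix $w_0\in L$ with $\varphi(w_0)=h$. Call a homomorphism $\psi:F\to H$ {\it admissible} if it agrees with $\varphi$ modulo $K$ on $\Sigma$ and modulo $C_H(K)$ on $L$. There are finitely many homomorphisms $F\to H/C_H(K)$, so the second condition can be checked on a finite subset of $L$. Hence Theorem~\ref{approx} gives:
\begin{equation}\label{cover}
\text{for every $w\in L$ there is an admissible $\psi$ with $\psi(w)=\varphi(w)$.}
\end{equation}

In Claims 1 and 2 we fix an admissible $\psi_0$ and let $F$ act on $K$ through $\psi_0$. Then $L$ acts through $\varphi$, and $N$ acts trivially. For $w\in L$ put $\delta(w)=\psi_0(w)\varphi(w)^{-1}\in C_H(K)$. Note that $\delta(\Sigma)\subseteq K$. Let $\mathcal I$ be the set of $g\in\End_H(K)$ for which some $c\in Z^1(F,K)$ satisfies $c(w)=g(\delta(w))$ for all $w\in\Sigma$. This is a left ideal of $\End_H(K)$.

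\medskip
{\bf Claim 1.} There is a non-central indecomposable summand $U$ such that $g|_U$ is non-invertible for every $g\in\mathcal I$ with $g(K)\leqslant U$.

\medskip
{\it Proof.} The identity is not in $\mathcal I$, since otherwise $x\mapsto c(x)^{-1}\psi_0(x)$ would solve the system. Choose an idempotent $\varepsilon\in\mathcal I$ with largest image, and an indecomposable summand $U$ of $\ker\varepsilon$. Suppose that $g\in\mathcal I$ maps $K$ to $U$ and is invertible on $U$. Multiplying $g$ on the left, we may assume that $g|_U$ is the identity. Then $g'=g-g\varepsilon\in\mathcal I$ is an idempotent with image $U$, and $g'\varepsilon=\varepsilon g'=0$. So $\varepsilon+g'$ is an idempotent in $\mathcal I$ with larger image, a contradiction.

Suppose that $U$ is central. Then $U\cong\Z/q$ for a prime power $q$, and $\pi_U$ is defined on $H$. By verbal closedness, $\pi_U\varphi$ vanishes on $\langle\Sigma\rangle\cap F^q[F,F]$. Since $\Z/q$ is an injective $\Z/q$-module, $\pi_U\varphi|_{\langle\Sigma\rangle}$ extends to a homomorphism $c:F\to U$. The map $\pi_U\psi_0-c$ shows that $\pi_U|_K\in\mathcal I$. This contradicts the preceding paragraph. \hfill$\Box$

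\medskip
Fix this $U$, write $\pi=\pi_U$, and take $f$ and $u$ from Definition~\ref{detect} for $h$ and $U$.

\medskip
{\bf Claim 2.} There is $n\in N$ such that $f\pi\bigl(\psi(nw_0)h^{-1}\bigr)\neq0$ for every admissible $\psi$ that agrees with $\psi_0$ modulo $C_H(U)$.

\medskip
{\it Proof.} The map $\pi\delta:L\to U$ is a crossed homomorphism. Let $e$ be the exponent of $U$, and consider the finite abelian group $\mathcal P=\Z/e\times Z^1(F,U)$. For $(a,c)\in\mathcal P$ define the crossed homomorphism
$$d_{a,c}=a\,\pi\delta+c|_L:L\to U.$$

Suppose that $d_{a,c}$ vanishes on $N$. Then it descends to $H_0$, and by $(**)$ the induced map agrees on $\Omega$ with a crossed homomorphism $d:H\to U$. For $w\in\Sigma$ we have
$$
d(\psi_0(w))=d(\delta(w))+d(\varphi(w))=(d+a\pi)(\delta(w))+c(w).
$$
Since $d\psi_0-c\in Z^1(F,U)$, this shows that $(d+a\pi)|_K\in\mathcal I$. By Claim~1 the endomorphism $d|_U+a\cdot\mathrm{id}$ is not invertible. So (D3) and (D2) give
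$$f(d_{a,c}(w_0))=f(d(h))=f(d(u))=-af(u).$$
Thus the character $\Lambda(a,c)=f(d_{a,c}(w_0))+af(u)$ of $\mathcal P$ vanishes whenever $d_{a,c}(N)=0$.

For $n\in N$ put $\lambda_n(a,c)=f(d_{a,c}(n))$. As $N$ acts trivially on $U$, the map $n\mapsto\lambda_n$ is a homomorphism to the character group of $\mathcal P$. The set $d_{a,c}(N)$ is a submodule of $U$, because $d_{a,c}(xnx^{-1})=x\cdot d_{a,c}(n)$ for $x\in L$. By (D1), the common kernel of the $\lambda_n$ consists of the pairs with $d_{a,c}(N)=0$. Therefore $\Lambda=-\lambda_n$ for some $n\in N$, and
$$f(d_{1,c}(nw_0))=-f(u)\neq0\qquad\text{for all }c\in Z^1(F,U).$$

Given $\psi$ as in the claim, put $c(x)=\pi(\psi(x)\psi_0(x)^{-1})$. Then $c\in Z^1(F,U)$ and $d_{1,c}(nw_0)=\pi(\psi(nw_0)h^{-1})$. \hfill$\Box$

\medskip
It remains to combine the elements $n$ obtained for different $\psi_0$. Operators from a group ring are used for a similar purpose in~\cite{KMM,KMO}.

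To each admissible $\psi$ we have attached a summand $U$. Let $\theta_\psi:F\to H/C_H(U)$ be the induced epimorphism. There are finitely many subgroups $\ker\theta_\psi$. Choose admissible $\psi_1,\dots,\psi_s$ that realize each of them once, and let $U_j,\pi_j,f_j,n_j$ be the corresponding data. Suppose that $\ker\theta_\psi=\ker\theta_{\psi_j}$. Restricting to $L$, we see that $C_H(U)=C_H(U_j)$. The two epimorphisms then have the same kernel and agree on $L$, which maps onto the target. So they coincide, and Claim~2 for $\psi_j$ applies to $\psi$.

Let $F$ act on $U_j$ through $\psi_j$. By Lemma~\ref{summand}, the action on each simple submodule of $U_j$ has kernel $\ker\theta_{\psi_j}$. Hence every simple submodule of $\bigoplus_jU_j$ lies in a single $U_j$. By (D1), the kernel of the character $\sum_jf_j$ of this sum contains no nonzero submodule. So its translates by elements of $\Z F$ give all characters of the sum. In particular, there are $r_1,\dots,r_s\in\Z F$ such that for $x\in U_j$
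$$
f_j(r_jx)=f_j(x),\qquad f_j(r_ix)=0\quad(i\ne j).
$$
Write $r_i=\sum_ym_{iy}y$ and put
$$n=\prod_i\prod_y(yn_iy^{-1})^{m_{iy}}\in N,$$
with the factors in any order.

Let $\psi$ be admissible, with $\theta_\psi=\theta_{\psi_j}$. The map $\pi_j\psi:N\to U_j$ is an $F$-equivariant homomorphism, so $f_j\pi_j\psi(n)=f_j\pi_j\psi(n_j)$. Hence
$$
f_j\pi_j\bigl(\psi(nw_0)h^{-1}\bigr)=f_j\pi_j\bigl(\psi(n_jw_0)h^{-1}\bigr)\ne0.
$$
Thus $\psi(nw_0)\neq h=\varphi(nw_0)$ for every admissible $\psi$. This contradicts~\eqref{cover} and completes the proof of Theorem~\ref{main}. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cyclic}}
(a) Here (3) is vacuous, and (2) says that $K=Z(H)$ is a direct factor.

(b) If $K$ is a simple module, take $h=u\ne0$ and any $f$ with $f(u)\ne0$. If $K$ is cyclic, its indecomposable summands are its Sylow subgroups $U_q$. Choose $u_q\in U_q$ of order $q$ and injective characters of the $U_q$. Then $h=\sum_q u_q$ detects every $U_q$.

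(c) Let $C=C_H(A)$ for a submodule $A$, and write $K=K^C\oplus K_1$. Then $[K,C]\leqslant K_1$, so $K_1\rtimes C_Q(A)$ is normal in $H$. It is a complement to $Z(C)=K^C$ in $C$. Thus (2) holds.

The inequalities in (c) hold if and only if there is $k\in K$ such that, for each simple $M$ with nontrivial action, the map $a\mapsto a(k)$ is injective on $\Hom_H(K,M)$. Suppose that $k$ has this property. Let $U$ be a non-central simple summand, $\pi:K\to U$ a projection, and $u=\pi(k)$. The subgroup
$$\{a(k)\mid a\in\Hom_H(K,U),\ a(U)=0\}$$
does not contain $u$. Choose a character $f$ that vanishes on it and has $f(u)\ne0$. Then (D1) and (D2) are clear. For a crossed homomorphism $c$, the map $c|_K-c\pi$ vanishes on $U$, so $f(c(k))=f(c(u))$. Hence $k$ detects $U$.

Suppose that there is no such $k$, and let $h=kq$ with $k\in K$, $q\in Q$. There is a nonzero $a:K\to M$, with $M$ as above, such that $a(k)=0$. Identify $M$ with a summand $U$ on which $a$ is an isomorphism, so that $a|_U$ is the identity. The crossed homomorphism $k'q'\mapsto a(k')$ vanishes at $h$ and fixes $U$ pointwise. So (D2) and (D3) cannot both hold, and $h$ does not detect $U$. \hfill$\Box$

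\section{Verbal closedness for groups with arbitrary finite radical}

\subsection{Nonabelian minimal normal subgroups}
The next lemma uses the iterated commutator argument from the theory of critical groups, see~\cite[Chapter 5]{Neu}.

\begin{lem}\label{good}
Let $M$ be a finite nonabelian minimal normal subgroup of a group $H$, and put $P=H/C_H(M)$. Let $\varphi:F\to G\geqslant H$ be an epimorphism, and let $Y_0$ be a normal subgroup of $F$ with $M\leqslant\varphi(Y_0)$. Then there is a subgroup $Y\leqslant Y_0$ with $M\leqslant\varphi(Y)$ and the following property. Every homomorphism $\rho:F\to P$ with $\rho(Y)\ne1$ has the form $\alpha\sigma\varphi$, where $\alpha\in\Aut P$ and $\sigma:G\to P$ extends the natural map $H\to P$.
\end{lem}

\begin{proof}
Let $\rho:F\to P$ be a homomorphism, and put $J=\varphi(\ker\rho)$. If $M\not\leqslant J$, then $M\cap J=1$, so $H\cap J\leqslant C_H(M)$ and
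$$|P|\leqslant|H:H\cap J|\leqslant|G:J|\leqslant|F:\ker\rho|\leqslant|P|.$$
Equality holds throughout. So $\rho$ is onto, $\ker\rho=\varphi^{-1}(J)$, and the inclusion of $H$ induces an isomorphism $P\to G/J$. Hence $\rho$ has the stated form.

Let $\rho_1,\dots,\rho_s$ be the homomorphisms not of this form. Then $M\leqslant\varphi(\ker\rho_i)$ for all $i$. Since $[M,M]=M$, we can take $Y=[\dots[Y_0,\ker\rho_1],\dots,\ker\rho_s]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{monolith}]
Let $M$ be the minimal normal subgroup, and put $P=H/C_H(M)$. Then $K\cap C_H(M)=1$, so $H$ is the fibre product of $Q=H/K$ and $P$ over $P/K$. Let $H$ be verbally closed in $G$, and let $(\varphi,\Sigma)$ be a system. We may assume that $H_0=\langle\varphi(\Sigma)\rangle$ contains $K$ and maps onto $P$. Apply Lemma~\ref{good} to $H_0\leqslant\varphi(F)$ with $Y_0=F$, and choose $y\in Y$ with $1\ne\varphi(y)\in M$.

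By Theorem~\ref{approx}, some $\psi:F\to H$ agrees with $\varphi$ at $y$, and agrees with it modulo $K$ on $\Sigma$. By the first property, the induced map $F\to P$ equals $\alpha\sigma\varphi$. By the second, $\alpha$ is the identity modulo $K$. So $\overline\psi$ and $\sigma\varphi$ combine to a homomorphism $F\to H$, which solves the system.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{product}]
Suppose that $Q\times K$ is strongly verbally closed and that $K$ is verbally closed in $X$. Then $Q\times K$ is verbally closed, and hence algebraically closed, in $Q\times X$. Projecting solutions, we see that $K$ is algebraically closed in $X$.

Conversely, let $K$ be strongly verbally closed, and let $Q\times K$ be verbally closed in $G$. Then $K$ is verbally closed, and hence algebraically closed, in $G$. Since $K$ is finite, the first paragraph of the proof of Lemma~\ref{retraction} gives a retraction $r:G\to K$. Clearly $r(Q)\leqslant Z(K)$. For a system $(\varphi,\Sigma)$, Theorem~\ref{approx} gives $\rho:F\to Q$ that solves it modulo $K$. Then $x\mapsto\bigl(\rho(x),\,r\varphi(x)\cdot r\rho(x)^{-1}\bigr)$ is a solution in $Q\times K$.
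\end{proof}

\subsection{A criterion in terms of finite groups}
Fix a variety $\mathcal V$ generated by a finite group, with verbal subgroups $V(\cdot)$. This variety is locally finite \cite[Theorem 15.71]{Neu}. In this subsection $H$ is any finitely generated group and $K$ is a finite normal subgroup with $K\cap V(H)=1$. Put
$$
Q=H/K,\quad E=H/V(H),\quad\widetilde E=H/V^2(H),\quad\Gamma=E/K,\quad\widetilde\Gamma=\widetilde E/K.
$$
The last four groups are finite, and $H$ is the fibre product of $Q$ and $E$ over $\Gamma$.

\begin{defn}
The pair $(H,K)$ is {\it tame} if the following hold.
\begin{enumerate}
\item[(A)] Let $H$ be verbally closed in $G$, let $\varphi:F\to G$ be an epimorphism, and put $L=\varphi^{-1}(H)$. For every $w\in L$ and every finite $\Sigma\subseteq L$, there are homomorphisms $\rho:F\to Q$ and $\psi:F\to E$ that induce the same map to $\Gamma$, such that $\rho$ agrees with $\varphi$ modulo $K$ on $\Sigma$ and $\psi(w)=\varphi(w)V(H)$.
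\item[(R)] Let $X_1\in\mathcal V$ be a finite group, $T$ a finite set, and $V(Q)^T\leqslant G\leqslant X_1\times Q^T$. Let $H$ be embedded into $G$ as an algebraically closed subgroup, so that every coordinate $p_t:G\to Q$ extends the natural map. Then some retraction $G\to H$ induces some $p_t$.
\end{enumerate}
\end{defn}

If $H$ is acylindrically hyperbolic with finite radical $K$, then $(H,K)$ is tame by Theorem~\ref{approx} and Lemma~\ref{retraction}.

\begin{defn}
A {\it diagram} consists of a finite group $X$, a homomorphism $\iota:\widetilde E\to X$, and a set $\Theta$ of homomorphisms $\theta:X\to\widetilde\Gamma$ for which $\theta\iota$ is the natural map. Write $\theta':X\to\Gamma$ for the map induced by $\theta$.

The diagram is {\it closed} if the following holds for every word $w$, tuple $x$ in $X$ and $g\in\widetilde E$ with $w(x)\in\iota(g)V(X)$. There are $\theta\in\Theta$ and a lift $y$ of $\theta'(x)$ to $E$ such that $w(y)$ is the image of $g$ in $E$.

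The diagram is {\it split} if there is $\sigma:X\to E$ such that $\sigma\iota$ is the natural map and $\sigma$ lifts $\theta'$ for some $\theta\in\Theta$.
\end{defn}

\begin{prop}\label{transfer}
Let $(H,K)$ be tame. Then $H$ is strongly verbally closed if and only if every closed diagram is split. In particular, the answer depends only on $\mathcal V$ and on the pair $(\widetilde E,K)$.
\end{prop}

\begin{proof}
Suppose that closed diagrams are split. Let $H$ be verbally closed in $G$, and let $(\varphi,\Sigma)$ be a system. We may assume that $G=\varphi(F)$. Put $L=\varphi^{-1}(H)$. Enlarge $\Sigma$ so that every homomorphism $F\to\widetilde\Gamma$ that agrees with the map induced by $\varphi$ on $\Sigma$ agrees with it on $L$.

Put $X=G/V^2(G)$, and let $\iota$ be induced by the inclusion. Every $\rho:F\to Q$ that solves the system modulo $K$ now induces a homomorphism $\theta:X\to\widetilde\Gamma$ with $\theta\iota$ natural. Let $\Theta$ be the set of these $\theta$.

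This diagram is closed. Indeed, given $w,x,g$, lift $x$ to a tuple $\hat x$ in $F$ and lift $g$ to $h\in H$. Then $\varphi(w(\hat x)v)=h$ for some $v\in V(F)$. Apply (A) to $w(\hat x)v$ and put $y=\psi(\hat x)$.

So there is a splitting $\sigma$, which lifts a map $\theta'$ induced by some $\rho$. The maps $\rho$ and $F\to X\stackrel{\sigma}{\to}E$ combine to a homomorphism $F\to H$ that solves the system.

Conversely, let $H$ be strongly verbally closed, and let $(X,\iota,\Theta)$ be closed. Each $\theta'$ factors through $X_1=X/V(X)$. Put
$$
G=\{(x,(q_\theta))\in X_1\times Q^\Theta\mid\theta'(x)=q_\theta V(Q)\text{ for all }\theta\},
$$
and map $H$ to $G$ using $\iota$ and the natural maps.

Suppose that $(x,(q_\theta))$ is a tuple in $G$ that solves $w=h$. Closedness gives $\theta$ and $y$ such that $(q_\theta,y)$ is a solution in the fibre product $H$. Hence $H$ embeds into $G$ (take the empty word) and is verbally closed there. By (R), some retraction $r:G\to H$ induces the coordinate $q_\theta$ for some $\theta\in\Theta$.

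The composition $G\stackrel{r}{\to}H\to E$ kills $V^2(Q)^\Theta$, since $V(Q)^\Theta\leqslant G$ and $E\in\mathcal V$. Now $G/V^2(Q)^\Theta$ is a subgroup of $X_1\times\widetilde\Gamma^\Theta$, and $X$ maps to it by $x\mapsto(xV(X),(\theta(x))_\theta)$. The resulting map $X\to E$ is a splitting.
\end{proof}

\subsection{Proof of Theorem~\ref{reduction}}
By Proposition~\ref{split} and Corollary~\ref{abelian}, we may assume that $K$ embeds into a finite quotient $H/D$. We use the notation of Subsection~\ref{star}, and let $\mathcal V$ be generated by $H/D$. Then $K\cap V(H)=1$ and $(H,K)$ is tame.

We regard $K$ as the kernel of $H^*\to Q^*$. Let $B$ be the kernel of $H^*\to\widetilde E$. Its composition factors are $A_n$ and $A_p$, which do not lie in $\mathcal V$ by the choice of $p$. So $V(B)=B$, and therefore $V^2(H^*)=B$. Thus $(H^*,K)$ and $(H,K)$ give the same pair $(\widetilde E,K)$. By Proposition~\ref{transfer}, it remains to prove that $(H^*,K)$ is tame.

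Let $M=A_n^\Delta$ be the base group of $Q^*$. It is the unique minimal normal subgroup of $Q^*$, and its centralizer in $Q^*$ is trivial. We also view $M$ as a subgroup of $B$. Then $C_{H^*}(M)=K$.

\medskip
{\it Verification of (R).} Here $G$ is finite, so there is a retraction $G\to H^*$. Let $s:G\to Q^*$ be the induced map. Since $M\leqslant V(H^*)$, the group $M$ is embedded into $G$ as the diagonal of $M^T$. The images under $s$ of the factors $M_t$ of $M^T$ are commuting normal subgroups of $Q^*$, and their product contains $M$. So exactly one of them is nontrivial, and for this $t$ we have $s(m_t)=m$ for all $m\in M$. It follows that $s(g)$ and $p_t(g)$ act in the same way on $M$. Hence $s=p_t$.

\medskip
{\bf Claim.} Every $d\in\Delta$ has a lift $q\in Q^*$ of order divisible by $p$ with the following property. Each automorphism of $Q^*$ that fixes $q$ acts on $\Delta=Q^*/M$ as conjugation by a power of $d$.

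\medskip
{\it Proof.} The factors of $M$ are indexed by $\Delta$, which acts on them by left multiplication. Number the orbits of $\langle d\rangle$ by $j=1,2,\dots$. Let the base component of $q$ have exactly one nontrivial coordinate in the $j$th orbit, equal to a product of $j$ disjoint $p$-cycles. This is possible since $n=p|\Delta|$. If $o$ is the order of $d$, then $q^o\in M$, and all its coordinates in the $j$th orbit have this cycle type. In particular, $p$ divides the order of $q$.

Let $\alpha$ be an automorphism that fixes $q$. It induces an automorphism $\beta$ of $\Delta$ and a permutation $\kappa$ of the factors of $M$, with $\kappa(xy)=\beta(x)\kappa(y)$. Automorphisms of $A_n$ preserve cycle types, so $\kappa$ preserves each orbit of $\langle d\rangle$. After composing $\alpha$ with conjugation by a power of $q$, we have $\kappa(1)=1$, and hence $\kappa=\beta$. So $\beta(x)x^{-1}\in\langle d\rangle$ for all $x$. These elements generate a normal subgroup of $\Delta$, which is therefore cyclic. The unique minimal normal subgroup of $\Delta$ is nonabelian, so $\beta$ is the identity. \hfill$\Box$

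\medskip
{\it Verification of (A).} Let $\varphi:F\to G$ and $w$ be as in (A). Apply Lemma~\ref{good} to $H^*$ and $M$ with $Y_0=V(F)$; here $P=Q^*$. Choose $k\equiv1\pmod{|H/D|}$ divisible by the largest power of $p$ that divides $|Q^*|$. Let $d$ be the image of $\varphi(w^k)$ in $\Delta$, and take $q$ from the Claim. Since $M\leqslant\varphi(Y)$, there is $y\in Y$ such that $z=yw^k$ satisfies $\varphi(z)\in H^*$ and $\varphi(z)K=q$.

By verbal closedness, some $\psi^*:F\to H^*$ agrees with $\varphi$ at $z$. Let $\rho^*:F\to Q^*$ be the induced map. The order of $\rho^*(w^k)$ is prime to $p$, whereas $\rho^*(z)=q$. So $\rho^*(y)\ne1$, and $\rho^*=\alpha\sigma\varphi$ by Lemma~\ref{good}. Evaluating at $z$ gives $\alpha(q)=q$. By the Claim, after conjugating $\psi^*$ by a power of $\varphi(z)$ we may assume that $\alpha$ acts trivially on $\Delta$.

Put $\rho=\sigma\varphi$, and let $\psi:F\to E$ be induced by $\psi^*$. These maps induce the same homomorphism to $\Gamma$, which is a quotient of $\Delta$. The map $\rho$ agrees with $\varphi$ modulo $K$ on all of $\varphi^{-1}(H^*)$. Finally, $z\equiv w\pmod{V(F)}$ and $\varphi(y)\in M\leqslant V(H^*)$, so
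$$\psi(w)=\psi(z)=\varphi(z)V(H^*)=\varphi(w)V(H^*).$$
This proves (A) and Theorem~\ref{reduction}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{B1} O. Bogopolski, {\it Equations in acylindrically hyperbolic groups and verbal closedness}, arXiv:1805.08071; Groups Geom. Dyn., {\bf 16} (2022), 613--682.

\bibitem{B2} O. Bogopolski, {\it On finite systems of equations in acylindrically hyperbolic groups}, arXiv:1903.10906.

\bibitem{Bow} B. Bowditch, {\it Tight geodesics in the curve complex}, Invent. Math., {\bf 171} (2008), 281--300.

\bibitem{DOG} F. Dahmani, V. Guirardel, D. Osin, {\it Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc., {\bf 245} (2017), no. 1156.

\bibitem{Den} F.D. Denissov, {\it Finite normal subgroups of strongly verbally closed groups}, J. Group Theory, {\bf 27} (2024), 1039--1057.

\bibitem{DK} F.D. Denissov, A.A. Klyachko, {\it The centre of a finitely generated strongly verbally closed group is almost always pure}, Q. J. Math., {\bf 75} (2024), 1149--1156.

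\bibitem{Hull} M. Hull, {\it Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn., {\bf 10} (2016), 1077--1119.

\bibitem{KM} A.A. Klyachko, A.M. Mazhuga, {\it Verbally closed virtually free subgroups}, Sb. Math., {\bf 209} (2018), 850--856.

\bibitem{KMM} A.A. Klyachko, A.M. Mazhuga, V.Yu. Miroshnichenko, {\it Virtually free finite-normal-subgroup-free groups are strongly verbally closed}, J. Algebra, {\bf 510} (2018), 319--330.

\bibitem{KMO} A.A. Klyachko, V.Yu. Miroshnichenko, A.Yu. Olshanskii, {\it Finite and nilpotent strongly verbally closed groups}, J. Algebra Appl., {\bf 22} (2023), 2350188.

\bibitem{Maz} A.M. Mazhuga, {\it Strongly verbally closed groups}, J. Algebra, {\bf 493} (2018), 171--184.

\bibitem{MR} A. Myasnikov, V. Roman'kov, {\it Verbally closed subgroups of free groups}, J. Group Theory, {\bf 17} (2014), 29--40.

\bibitem{Neu} H. Neumann, {\it Varieties of groups}, Springer, 1967.

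\bibitem{Osin} D. Osin, {\it Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc., {\bf 368} (2016), 851--888.

\bibitem{ST} I. Snopce, S. Tanushevski, {\it Test elements in pro-$p$ groups with applications in discrete groups}, arXiv:1509.01645.

\end{thebibliography}

\end{document}
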